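\documentclass[11pt,oneside]{amsart}

\usepackage[margin=1in, letterpaper]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\Fact}{\operatorname{Fact}}
\newcommand{\Idem}{\operatorname{Idem}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ov}[1]{\overline{#1}}

\begin{document}

\title{Separating orthomodular lattices from orthomodular posets of decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

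\begin{abstract}
The direct product decompositions of a set $X$ form an orthomodular poset $\Fact X$. Harding and Wang asked whether $\Fact X$ can be embedded into an orthomodular lattice, and whether every orthomodular lattice can be embedded into some $\Fact X$. We answer both questions in the negative. We also show that Greechie lattices with three-atom blocks and no short loops do embed into some $\Fact X$, and that no algorithm recognizes the finite orthomodular lattices that have such an embedding.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Orthomodular lattices grew out of the proposal of Birkhoff and von Neumann \cite{BvN} to model the yes-or-no questions about a quantum system by the closed subspaces of a Hilbert space. In such a lattice any two elements have a join, whether or not the corresponding questions can be asked together. If one requires joins only of orthogonal elements, one obtains the more general notion of an orthomodular poset \cite{Kalmbach}.

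Harding \cite{Harding96} found a source of orthomodular posets that involves no linear structure at all. For any nonempty set $X$, the ways of writing $X$ as a product of two sets form an orthomodular poset $\Fact X$. The same is true of the decompositions of groups, modules, and topological spaces, and one recovers in this way the closed subspaces of a Hilbert space and the idempotents of a ring. He has argued that direct products are what accounts for the orthomodular law in quantum mechanics \cite{Harding07}.

Thus we have two large classes of orthomodular posets, the lattices and the posets of decompositions, and one would like to know whether either class accounts for the other. Here we show that neither does.

\subsection{The embedding problems}

There is a finite orthomodular poset that embeds neither into an orthomodular lattice nor into any $\Fact X$ \cite{Harding96}; see also \cite[Theorems 5.12 and 5.15]{HW}. In their survey of open problems, Harding and Wang observe that there are other finite posets that do not embed into lattices, and that in each case the proof carries over to $\Fact X$. The two classes also share the structural property of regularity \cite{Harding98}. They are led to ask the following questions \cite[\S 5]{HW}.
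\begin{itemize}
	\item Can $\Fact X$ be embedded into an orthomodular lattice?
	\item Can every orthomodular lattice be embedded, as an orthomodular poset, into some $\Fact X$?
\end{itemize}
A positive answer to the second question would be a representation theorem for arbitrary orthomodular lattices, in the spirit of the theorems of Cayley and Stone. The classical obstruction to representing a finite orthomodular lattice is a shortage of states \cite{Greechie}, but it is of no use here, since $\Fact X$ itself has no states when $X$ is infinite \cite{Harding01}.

Our answers to these two questions are as follows.

\begin{theorem} \label{mainone}
	\leavevmode
	\begin{itemize}
		\item The poset $\Fact X$ embeds into an orthomodular lattice if and only if $X$ is finite and $|X|$ is a product of at most two primes, in which case it is already a lattice. If $X$ is infinite, there is no morphism from $\Fact X$ to a nontrivial orthomodular lattice.

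		\item There is an orthomodular lattice with $64$ elements that does not embed into $\Fact X$ for any set $X$, and there is one with $132$ elements that has no morphism to a nontrivial $\Fact X$.
	\end{itemize}
\end{theorem}

The lattices in the second statement are Greechie lattices, which are pasted together from eight-element Boolean algebras. Such a pasting is a lattice as soon as its girth, or the order of its shortest loop, is at least $5$, and our examples have girth exactly $5$. The presence of short loops is essential. On the other hand, when they are present there is no effective way to tell whether an embedding exists.

\begin{theorem} \label{maintwo}
	\leavevmode
	\begin{itemize}
		\item Every Greechie lattice with three-atom blocks and girth at least $8$ embeds into $\Fact X$ for some set $X$.

		\item No algorithm decides whether a finite orthomodular lattice embeds into $\Fact X$ for some set $X$. The same is true if $X$ is required to be finite.
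	\end{itemize}
\end{theorem}

We do not know whether the bound $8$ can be lowered to $6$ or $7$.

\subsection{Measures with values in a group}

Our replacement for states is a measure with values in a non-abelian group. Given a decomposition $X \cong U \times V$, we can exchange the $U$-coordinates of a pair of points of $X$. The resulting involution of $X \times X$ determines the decomposition, and it takes orthogonal joins to products. Since these involutions need not commute, relations among them cannot simply be added up, but they can be multiplied together along a planar graph. The dodecahedron is a planar trivalent graph of girth $5$, so it is sparse enough to define a lattice and still forces a relation.

Several of the ingredients here have precedents. The exchange of one factor between two copies of a system is familiar from quantum information theory. Multiplying relations among involutions along a planar graph is the method of Arkhipov \cite{Arkhipov} for magic games, and is an instance of the calculus of pictures used by Slofstra \cite{Slofstra20}. Our undecidability result rests on Slofstra's theorems about solution groups \cite{Slofstra19, Slofstra20}, which were first applied to quantum logic by Fritz \cite{Fritz} in the setting of Hilbert lattices. Our positive result is proved by a free completion, modeled on Hall's construction of free projective planes \cite{Hall}.

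\subsection{Outline of the paper}

Section \ref{backgroundsection} collects what we need about orthomodular posets, decompositions, and Greechie lattices. We treat morphisms from $\Fact X$ to a lattice in Section \ref{tolatticesection} and morphisms in the other direction in Section \ref{fromlatticesection}, and together these sections prove Theorem \ref{mainone}. We construct embeddings for lattices of large girth in Section \ref{girthsection}. In Section \ref{recognitionsection}, we characterize embeddability for a family of finite lattices in terms of groups, and use this characterization to complete the proof of Theorem \ref{maintwo}.

\section{Orthomodular posets and decompositions} \label{backgroundsection}

In this section, we fix our terminology and record two elementary criteria for a morphism to be an embedding.

\subsection{Orthomodular posets}

\begin{definition}
	Let $P$ be a bounded poset with an order-reversing involution $p \mapsto p'$ such that $p'$ is a complement of $p$. We call $p$ and $q$ \emph{orthogonal}, written $p \perp q$, if $p \leq q'$. Then $P$ is an \emph{orthomodular poset} if any two orthogonal elements have a join $p \oplus q$, and
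	\[ q = p \oplus (p \oplus q')' \qquad \text{whenever } p \leq q. \]
	It is an \emph{orthomodular lattice} if it is also a lattice, and it is \emph{trivial} if $0=1$.
\end{definition}

The only element orthogonal to itself is $0$. In an orthomodular lattice, the displayed law implies that $p=q$ whenever $p \leq q$ and $q \wedge p' = 0$. By a \emph{partition of unity} we mean a triple of pairwise orthogonal elements whose join is $1$.

\begin{definition}
	A \emph{morphism} of orthomodular posets is a map $f$ that preserves complements, orthogonality, and joins of orthogonal pairs. It is an \emph{embedding} if, in addition, $f(p) \perp f(q)$ implies $p \perp q$.
\end{definition}

A morphism preserves the order and the bounds, and an embedding is precisely a morphism that reflects the order. All of our results remain true if one asks only that an embedding be an injective morphism.

\subsection{Decompositions}

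Let $X$ be a nonempty set. A \emph{decomposition} of $X$ is a tuple of maps $u_i \colon X \to U_i$ that together give a bijection $X \to U_1 \times \cdots \times U_n$. The \emph{kernel} of a map $u$ is the equivalence relation $u(x)=u(y)$.

\begin{definition}
	The set $\Fact X$ consists of the binary decompositions $(u,v)$ of $X$, where two are identified if their first maps have the same kernel and their second maps have the same kernel. We denote the class of $(u,v)$ by $[u \mid v]$, and we write, for example, $[u \mid v,w]$ when the second map is the pair $(v,w)$.
\end{definition}

\begin{theorem}[{\cite{Harding96}; see also \cite[\S 2]{HY}}]
	The set $\Fact X$ is an orthomodular poset, in which $[u \mid v]' = [v \mid u]$, and in which $p \perp q$ if and only if there is a ternary decomposition $(u,v,w)$ with $p = [u \mid v,w]$ and $q = [v \mid u,w]$. In that case $p \oplus q = [u,v \mid w]$.
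\end{theorem}

Thus the partitions of unity in $\Fact X$ are given by the ternary decompositions of $X$. An element $[u \mid v]$ is $0$ precisely when $u$ is constant, and $\Fact X$ is trivial precisely when $X$ has one element.

\begin{example} \label{ringexample}
	The idempotents of a unital ring $R$ form an orthomodular poset $\Idem R$, in which $e'=1-e$, the relation $e \perp f$ means that $ef=fe=0$, and $e \oplus f = e+f$. Sending $e$ to the decomposition $R \cong eR \times (1-e)R$ defines a morphism $\Idem R \to \Fact R$.

	This morphism is an embedding. Indeed, suppose that the images of $e$ and $f$ are $[u \mid v,w]$ and $[v \mid u,w]$. Since $(1-f)f = 0$, the elements $f$ and $0$ have the same image under $(u,w)$, and hence under $u$, so $ef=0$. By symmetry $fe=0$.
\end{example}

\subsection{Greechie lattices}

\begin{definition}
	A \emph{diagram} consists of a set of \emph{atoms}, covered by a nonempty collection of three-element subsets called \emph{blocks}, such that two distinct blocks have at most one atom in common. A \emph{loop of order $n \geq 3$} is a cyclic sequence of $n$ distinct blocks together with $n$ distinct atoms, one in the intersection of each consecutive pair of blocks. The \emph{girth} is the least order of a loop, or $\infty$ if there is none.
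\end{definition}

We write $a \perp b$ if $a$ and $b$ are distinct atoms in a common block. Given a diagram $T$, let $L(T)$ consist of $0$, $1$, the atoms $a$, and their formal complements $a'$, ordered so that $0$ and $1$ are the bounds and $a \leq b'$ precisely when $a \perp b$.

\begin{theorem}[Greechie's loop lemma \cite{Greechie}]
	If $T$ has girth at least $5$, then $L(T)$ is an orthomodular lattice.
\end{theorem}

In this paper, a \emph{Greechie lattice} is always a lattice of this form.

\begin{lemma} \label{greechiemaps}
	Morphisms $f$ from a Greechie lattice to an orthomodular poset correspond to assignments on atoms that take each block to a partition of unity. Such a morphism is an embedding if and only if $f(a) \perp f(b)$ implies $a \perp b$ for all atoms $a$ and $b$, not necessarily distinct.
\end{lemma}

\begin{proof}
	The orthogonal pairs of nonzero elements are the pairs $a,a'$ and the pairs $a,b$ contained in a block $\{a,b,c\}$, for which $a \oplus b = c'$. The first statement follows. For the second, suppose that the condition on atoms holds and that $f(p) \perp f(q)$. Then every atom below $p$ is orthogonal to every atom below $q$. Since $p$ and $q$ are joins of atoms, we have $p \perp q$.
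\end{proof}

\begin{example} \label{graphexample}
	Consider a simple trivalent graph, in which we allow \emph{legs}, or edges with only one endpoint. It determines a diagram whose atoms are the edges, including the legs, and whose blocks are the triples of edges at the vertices. The loops of this diagram are the cycles of the graph. To \emph{cut} an edge is to replace it by two legs, and cutting cannot decrease the girth.
\end{example}

\section{Mapping decompositions to lattices} \label{tolatticesection}

In this section, we prove the first half of Theorem \ref{mainone}. The idea is that a lattice cannot tell a factor of $X$ apart from a copy of that factor which has been twisted by another coordinate.

\begin{proposition} \label{twist}
	Let $G$ be an abelian group acting on a set $A$, with the action written additively. Let $(\alpha,\beta,\gamma) \colon X \to A \times G \times C$ be a decomposition, and let $\chi \colon X \to G$ be a map that factors through $\gamma$. Then any morphism $f$ from $\Fact X$ to an orthomodular lattice satisfies
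	\[ f[\alpha \mid \beta,\gamma] = f[\alpha+\chi \mid \beta,\gamma] \qquad \text{and} \qquad f[\gamma \mid \alpha,\beta] = f[\gamma \mid \alpha+\chi,\beta]. \]
\end{proposition}

\begin{proof}
	For each integer $s$, define elements of $\Fact X$ by
	\begin{align*}
		a_s &= [\alpha+s\chi \mid \beta,\gamma], & b_s &= [\beta+s\chi \mid \alpha,\gamma], \\
		c_s &= [\alpha+\beta+s\chi \mid \beta,\gamma], & d_s &= [\beta+s\chi \mid \alpha+\beta,\gamma].
	\end{align*}
	Adding a multiple of $\chi$ to a map does not change the kernel of its pairing with $\gamma$. Therefore, for all $s$ and $t$, the ternary decompositions
	\[ (\alpha+s\chi,\ \beta+t\chi,\ \gamma) \qquad \text{and} \qquad (\alpha+\beta+(s+t)\chi,\ \beta+t\chi,\ \gamma) \]
	show that $a_s \perp b_t$ and $c_{s+t} \perp d_t$. The first map of the second decomposition is obtained by letting $\beta + t\chi$ act on $\alpha+s\chi$, so the first two maps have the same joint kernel in both cases. Thus
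	\begin{equation} \label{netrelation}
		a_s \oplus b_t = c_{s+t} \oplus d_t.
	\end{equation}

	Now fix integers $r$ and $s$, and in the target lattice let $j = f(a_r) \vee f(a_s)$ and $z = j \wedge f(a_s)'$. Consider
	\[ I = \{ q \in \Fact X : f(q) \perp z \}. \]
	This set is closed downward and closed under orthogonal joins. It contains $a_s$, by the definition of $z$. It also contains every $b_t$, since $f(b_t)$ is orthogonal to $f(a_r)$ and $f(a_s)$, and hence to $j$. We now use \eqref{netrelation} three times. From $a_s \oplus b_{r-s} = c_r \oplus d_{r-s}$ we get $c_r \in I$, from $a_s \oplus b_0 = c_s \oplus d_0$ we get $d_0 \in I$, and from $c_r \oplus d_0 = a_r \oplus b_0$ we get $a_r \in I$.

	It follows that $z \perp j$. Since $z \leq j$, we have $z=0$, and so $j = f(a_s)$ by orthomodularity. In other words, $f(a_r) \leq f(a_s)$. As $r$ and $s$ were arbitrary, $f(a_0)=f(a_1)$, which is the first identity. The second is the resulting equality $f(a_0 \oplus b_0)' = f(a_1 \oplus b_0)'$.
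\end{proof}

\begin{theorem} \label{facttolattice}
	The following are equivalent for a nonempty set $X$:
	\begin{enumerate}
		\item \label{ftl1} $\Fact X$ is a lattice;
		\item \label{ftl2} there is an injective morphism from $\Fact X$ to an orthomodular lattice; and
		\item \label{ftl3} $X$ is finite and $|X|$ is a product of at most two primes.
	\end{enumerate}
\end{theorem}

\begin{proof}
	A chain $0<p<q<1$ in $\Fact X$ gives a ternary decomposition in which each factor has at least two elements. Under \eqref{ftl3} there is no such chain, and a bounded poset without one is a lattice. Thus \eqref{ftl3} implies \eqref{ftl1}, which certainly implies \eqref{ftl2}.

	Suppose that \eqref{ftl3} fails. Then we can write $X \cong A \times \Z/n \times C$ with $|A| \geq n \geq 2$ and $|C| \geq 2$: we take $n$ to be the smallest prime factor of $|X|$ if $X$ is finite, and $n=2$ otherwise. Let the generator of $\Z/n$ act on $A$ by an $n$-cycle, and let $\chi$ be a function of $\gamma$ that takes both of the values $0$ and $1$. Then $\alpha$ and $\alpha+\chi$ have different kernels, so Proposition \ref{twist} shows that \eqref{ftl2} fails.
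\end{proof}

When there is more room for twisting, the collapse is total.

\begin{theorem} \label{infinitecollapse}
	If $X$ is infinite and $f \colon \Fact X \to L$ is a morphism to an orthomodular lattice, then $L$ is trivial.
\end{theorem}

\begin{proof}
	Choose a decomposition $(\alpha,\beta,\gamma) \colon X \to V \times V \times V$, where $V$ is a vector space over $\F_2$ acting on itself by translation. We apply Proposition \ref{twist} to the decompositions $(\alpha,\beta,\gamma)$, $(\gamma,\beta,\alpha+\gamma)$, and $(\gamma,\beta,\alpha)$ in turn, each time taking $\chi$ to be the third coordinate. Using the first, the second, and again the first of its identities, we obtain
	\[ f[\alpha \mid \beta,\gamma] = f[\alpha+\gamma \mid \beta,\gamma] = f[\alpha+\gamma \mid \beta,\alpha] = f[\gamma \mid \beta,\alpha]. \]
	The two outer terms are orthogonal, so they are both $0$. Permuting the coordinates shows that $f[\beta \mid \alpha,\gamma]=0$ as well. These three elements form a partition of unity, so $0=1$ in $L$.
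\end{proof}

\section{Mapping lattices to decompositions} \label{fromlatticesection}

We now turn to the second half of Theorem \ref{mainone}. We first define the group-valued measure described in the introduction, and then evaluate it on the dodecahedron.

\subsection{Partial swaps}

\begin{definition}
	For $p = [u \mid v]$ in $\Fact X$, the \emph{partial swap} $\sigma_p$ is the permutation of $X \times X$ that is given, in the coordinates $(u,v)$, by
	\[ \big((u_1,v_1),(u_2,v_2)\big) \mapsto \big((u_2,v_1),(u_1,v_2)\big). \]
	We write $J = \sigma_1$ for the permutation $(x,y) \mapsto (y,x)$.
\end{definition}

This permutation depends only on the kernels of $u$ and $v$, so it is well defined.

\begin{lemma} \label{swaplemma}
	Partial swaps have the following properties.
	\begin{enumerate}
		\item \label{swap1} Each $\sigma_p$ commutes with $J$ and satisfies $\sigma_p^2 = \id$.
		\item \label{swap2} If $p,q,r$ is a partition of unity, then $\sigma_p\sigma_q\sigma_r = J$.
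		\item \label{swap3} If $\sigma_p = \sigma_q$, then $p=q$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	Part \eqref{swap1} is clear from the formula. In \eqref{swap2}, the three permutations exchange the three coordinates of a single ternary decomposition, one at a time. For \eqref{swap3}, let $p = [u \mid v]$. We have $u(x)=u(y)$ if and only if $\sigma_p(x,y)=(x,y)$, and $v(x)=v(y)$ if and only if $\sigma_p(x,y)=(y,x)$. Thus $\sigma_p$ determines both kernels.
\end{proof}

The proof of the next lemma is the contraction argument of \cite{Arkhipov}.

\begin{lemma} \label{planarlemma}
	Consider a finite connected trivalent graph with $n$ vertices, drawn without crossings in a disk so that the free ends of its legs $e_1, \ldots, e_k$ lie on the boundary in counterclockwise order. Let $f$ assign an element of $\Fact X$ to each edge, in such a way that the three edges at each vertex receive a partition of unity. Then
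	\[ \sigma_{f(e_1)} \cdots \sigma_{f(e_k)} = J^n. \]
\end{lemma}

\begin{proof}
	Label each edge $e$ by $\sigma_{f(e)}$. The \emph{value} of a vertex is the product of the labels around it, read counterclockwise. Initially every vertex has value $J$. As long as a value is a power of $J$, it commutes with all the labels, and so does not depend on where we start reading.

	Suppose that we contract an edge with label $\sigma$ joining two distinct vertices, whose values we write as $w_1\sigma$ and $\sigma w_2$. The new vertex has value $w_1w_2$, which is the product of the two old values because $\sigma^2 = \id$. Contracting a spanning tree therefore leaves a single vertex of value $J^n$, together with the legs and some edges that begin and end at this vertex. Such an edge bounds a region containing no leg, since the legs reach the boundary of the disk. The two ends of an innermost such edge are therefore consecutive, and deleting it does not change the value. After we delete all of them, only the legs remain.
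\end{proof}

\subsection{The dodecahedron}

Let $D$ be the graph of the dodecahedron. It is planar, trivalent, and edge-transitive, and it has $20$ vertices, $30$ edges, and girth $5$.

\begin{definition}
	The \emph{fragment} $F$ is the trivalent graph obtained from $D$ by deleting one vertex and keeping the three edges at that vertex as legs.
\end{definition}

If we draw $D$ on the sphere and remove a small disk around the deleted vertex, then $F$ satisfies the hypotheses of Lemma \ref{planarlemma} with $n=19$. Calling its legs $a,b,c$ in counterclockwise order, we conclude that
\begin{equation} \label{fragmentrelation}
	\sigma_{f(a)}\sigma_{f(b)}\sigma_{f(c)} = J
\end{equation}
for any assignment $f$ as in the lemma.

\begin{theorem} \label{cutdodecahedron}
	Let $L_0$ be the Greechie lattice of the graph obtained by cutting one edge of $D$ into two legs $c$ and $c^*$. Then $L_0$ has $64$ elements, and every morphism $f \colon L_0 \to \Fact X$ satisfies $f(c)=f(c^*)$. In particular, $L_0$ does not embed into any $\Fact X$.
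\end{theorem}

\begin{proof}
	The graph has girth $5$ and has $31$ edges, so $L_0$ is an orthomodular lattice with $2 \cdot 31+2$ elements. Let $a,b,c^*$ be the edges at the endpoint of $c^*$. The other $19$ vertices form a copy of $F$ with legs $a,b,c$, so \eqref{fragmentrelation} holds. On the other hand, $\{a,b,c^*\}$ is a block, so $\sigma_{f(a)}\sigma_{f(b)}\sigma_{f(c^*)} = J$ by Lemma \ref{swaplemma}\eqref{swap2}. Thus $\sigma_{f(c)} = \sigma_{f(c^*)}$, and Lemma \ref{swaplemma}\eqref{swap3} gives $f(c)=f(c^*)$.
\end{proof}

\begin{corollary} \label{nomorphism}
	There is an orthomodular lattice $L_1$ with $132$ elements such that a morphism $L_1 \to \Fact X$ exists only if $X$ has one element.
\end{corollary}

\begin{proof}
	Take two copies of the diagram of $L_0$, with legs $c_i$ and $c_i^*$ for $i=1,2$. Adjoin three new atoms $z_1,z_2,z_3$ and the blocks $\{c_1,c_1^*,z_1\}$, $\{c_2,c_2^*,z_2\}$, and $\{z_1,z_2,z_3\}$. The first two of these blocks have the effect of subdividing an edge in each copy of $D$, and the third lies on no loop, so the girth is still $5$. There are $65$ atoms, and hence $132$ elements.

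	Given a morphism $f$ to $\Fact X$, the elements $f(c_i)$ and $f(c_i^*)$ are equal and orthogonal, so they are $0$ and $f(z_i)=1$. Since $z_1 \perp z_2$, it follows that $\Fact X$ is trivial.
\end{proof}

Theorems \ref{facttolattice}, \ref{infinitecollapse}, and \ref{cutdodecahedron}, along with Corollary \ref{nomorphism}, establish Theorem \ref{mainone}.

\begin{remark}
	A direct product decomposition of a group, ring, module, or other algebra is determined by the decomposition of its underlying set. Consequently $L_0$ does not embed into the poset of decompositions of any such structure.
\end{remark}

\section{Lattices without short loops} \label{girthsection}

In this section, we show that an obstruction like the one above requires short loops. Throughout, we fix a diagram $T$ of girth at least $8$. We measure distances in its \emph{incidence graph}, whose vertices are the atoms and the blocks, and which has no cycle of length less than $16$.

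\subsection{Configurations}

To represent $L(T)$ in $\Fact X$, we need a decomposition $X \cong \Pi_a \times \Lambda_a$ for each atom $a$. In analogy with three-dimensional space, we think of $\Pi_a$ as the set of planes on which the $a$-coordinate is constant, and of $\Lambda_a$ as the set of lines along which only the $a$-coordinate varies. We build these sets out of partial structures of the following kind.

\begin{definition}
	A \emph{configuration} consists of a set $P$ of \emph{points} and, for each atom $a$, a set $\Lambda_a$ of \emph{$a$-lines} and a set $\Pi_a$ of \emph{$a$-planes}, together with maps
	\[ \lambda_a \colon P \to \Lambda_a, \qquad \pi_a \colon P \to \Pi_a, \qquad \pi_b \colon \Lambda_a \to \Pi_b \quad (b \perp a), \]
	such that $\pi_b\lambda_a = \pi_b$ whenever $b \perp a$. We refer to the images of a point or line under these maps as its lines and planes. We require the following two conditions.
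	\begin{itemize}
		\item[(C1)] For each block $\{a,b,c\}$, a point is determined by its $a$-, $b$-, and $c$-planes, and a $c$-line is determined by its $a$- and $b$-planes.

		\item[(C2)] Let $\{a,b,c\}$ and $\{c,d,e\}$ be distinct blocks, $\xi$ a $c$-line, and $\gamma$ a $c$-plane. If there is an $a$-line $\eta$ with planes $\pi_b\xi$ and $\gamma$, and a $d$-line $\zeta$ with planes $\pi_e\xi$ and $\gamma$, then there is a point with $c$-line $\xi$ and $c$-plane $\gamma$.
	\end{itemize}
\end{definition}

\begin{definition}
	A \emph{gap} in a configuration is a block $\{a,b,c\}$ together with an $a$-plane, a $b$-plane, and a $c$-plane that are not the planes of a common point. The atom $c$ is \emph{supported} in this gap if the given $a$-plane and $b$-plane are the planes of a $c$-line.
\end{definition}

Suppose that $c$ is supported in a gap by the line $\xi$, and let $\gamma$ be the $c$-plane of the gap. For every block $\{c,d,e\}$ containing $c$, the planes $\gamma$, $\pi_d\xi$, and $\pi_e\xi$ again form a gap, since by (C1) a point with these planes would have $c$-line $\xi$ and so would fill the original gap. We say that these gaps are \emph{linked at $c$}. Linked gaps must be filled by the same point, so we consider the equivalence relation on gaps generated by linking. The purpose of (C2) is to keep its classes small.

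\begin{lemma} \label{classlemma}
	Each equivalence class $w$ consists of a gap on some block $B_0$ together with the gaps directly linked to it, and none of the latter has a supported atom outside $B_0$. The blocks of these gaps and their atoms form a tree $K_w$ in the incidence graph, and the vertices at distance at most $4$ from $K_w$ also span a tree.
\end{lemma}

\begin{proof}
	By (C2), in a family of gaps linked at $c$, at most one has a supported atom other than $c$. If some gap in $w$ has two or more supported atoms, then each other gap linked to it has just one, and we take $B_0$ to be its block. Otherwise $w$ is a single gap or a single linked family, and we take $B_0$ to be the block of any member. In either case $K_w$ is connected and lies within distance $3$ of $B_0$. The ball of radius $7$ about $B_0$ is a tree, since the incidence graph is bipartite and has no cycle of length at most $14$, and the remaining statements follow.
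\end{proof}

In particular, the gaps in $w$ assign a well-defined plane to each atom of $K_w$. If an atom of $K_w$ is supported, then all blocks containing it lie in $K_w$; if not, then exactly one of them does. Atoms are at even distance from $K_w$, and blocks outside $K_w$ are at odd distance. A vertex at distance $j$ from $K_w$, where $1 \leq j \leq 4$, has exactly one neighbor at distance $j-1$, and its other neighbors are at distance $j+1$.

\subsection{Filling the gaps}

Given a configuration $Y$, we define an extension $Y^+$ in two steps. We call the points, lines, and planes of $Y$ \emph{old}, and we leave the maps between them unchanged.

First, consider a block $\{a,b,c\}$, together with an old $a$-plane and an old $b$-plane that are not the planes of an old $c$-line. We adjoin a \emph{primary} $c$-line $\theta$ with these two planes, and say that it is \emph{defined in} this block. For each atom $d \perp c$ outside the block, we let $\pi_d\theta$ be a new $d$-plane, and say that it is \emph{owned} by $\theta$.

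Second, we adjoin each equivalence class $w$ of gaps as a new point, with the following lines and planes.
\begin{itemize}
	\item Let $k$ be an atom of $K_w$. Then $\pi_kw$ is the old plane assigned to $k$. The line $\lambda_kw$ is the supporting old line if $k$ is supported, and otherwise it is the primary line determined by the unique gap of $w$ whose block contains $k$.

	\item An atom $x$ at distance $2$ from $K_w$ is orthogonal to a unique atom $k$ of $K_w$, which is not supported. We set $\pi_xw = \pi_x\lambda_kw$, a plane owned by the primary line $\lambda_kw$.

	\item For every other atom $x$, we let $\pi_xw$ be a new plane, and say that it is \emph{owned} by $w$.

	\item For each atom $x$ outside $K_w$, we let $\lambda_xw$ be a new line, called a \emph{secondary} line of $w$, with planes $\pi_yw$ for $y \perp x$.
\end{itemize}
The identities $\pi_b\lambda_a = \pi_b$ hold by construction, and every gap of $Y$ is filled in $Y^+$.

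\begin{proposition} \label{extension}
	The extension $Y^+$ is a configuration.
\end{proposition}

\begin{proof}
	The three planes of a new point $w$ on a block $B$ have one of the following forms.
	\begin{itemize}
		\item[(a)] If $B$ lies in $K_w$, they are old and form a gap in the class $w$.
		\item[(b)] If $B$ is at distance $1$ from $K_w$, then it contains exactly one atom $k$ of $K_w$. The plane $\pi_kw$ is old, and the other two are owned by $\lambda_kw$.
		\item[(c)] Otherwise, none of them is old and at least two are owned by $w$.
	\end{itemize}
	In case (b), the plane $\pi_kw$ and the line $\lambda_kw$ determine a gap in the class $w$. Thus in each case the three planes determine $w$. The cases are distinguished from one another, and from that of an old point, by the planes themselves, so (C1) holds for points.

	Next let $\mu$ be an $x$-line and $B$ a block containing $x$. The two planes of $\mu$ on $B$ have one of the following forms.
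	\begin{itemize}
		\item[(i)] If $\mu$ is old, or is primary and defined in $B$, then both are old.
		\item[(ii)] If $\mu$ is primary and defined in another block, then both are owned by $\mu$.
		\item[(iii)] If $\mu = \lambda_xw$ is secondary and we are in case (b), then one is the old plane $\pi_kw$ and the other is owned by $\lambda_kw$.
		\item[(iv)] If $\mu = \lambda_xw$ is secondary and we are in case (c), then neither is old and at least one is owned by $w$.
	\end{itemize}
	Again the planes determine both the case and the line, which completes the proof of (C1).

	To prove (C2), we use two consequences of the construction. A line with a plane owned by a point $w$ is a secondary line of $w$. A line with a plane owned by a primary line $\theta$ is either $\theta$ itself or a secondary line of a point that has $\theta$ among its lines. Now let $\xi$, $\gamma$, $\eta$, and $\zeta$ be as in (C2), for the blocks $B_1 = \{a,b,c\}$ and $B_2 = \{c,d,e\}$, and write
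	\[ \beta = \pi_b\xi = \pi_b\eta \qquad \text{and} \qquad \varepsilon = \pi_e\xi = \pi_e\zeta. \]
	We consider the three possibilities for $\gamma$.

	Suppose first that $\gamma$ is owned by a point $w$. Then $\eta$ and $\zeta$ are lines of $w$, so $\beta = \pi_bw$ and $\varepsilon = \pi_ew$. Since $c$ is at distance at least $4$ from $K_w$, at least one of $B_1$ and $B_2$ is at distance at least $5$. Hence $\beta$ or $\varepsilon$ is owned by $w$, so $\xi = \lambda_cw$, and $w$ is the required point.

	Suppose next that $\gamma$ is owned by a primary $k$-line $\theta$. The atom $k$ differs from $c$, so by symmetry we may assume that it is not in $B_2$. Then $\zeta \neq \theta$, so $\zeta$ is a secondary line of a point $w$ with $\lambda_kw=\theta$ and $\pi_cw=\gamma$. The atom $c$ is at distance $2$ from $K_w$, by way of a block containing $k$. Therefore $B_2$ is at distance $3$ and $e$ is at distance $4$, so $\varepsilon = \pi_ew$ is owned by $w$. Once again $\xi = \lambda_cw$.

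	Finally, suppose that $\gamma$ is old. If $\beta$ is not old, then $\eta$ is of the form (iii) on $B_1$. Thus there is a point $w$ such that $\pi_cw = \gamma$ and $\beta$ is owned by the primary $c$-line $\theta = \lambda_cw$. The $c$-line $\xi$ also has the plane $\beta$. It cannot be a secondary line of a point whose $c$-line is $\theta$, so $\xi=\theta$ and we are done. The same argument applies if $\varepsilon$ is not old, so we may assume that $\beta$ and $\varepsilon$ are both old. A new $c$-line has old planes on at most one block containing $c$, so $\xi$ is old. Then $\pi_a\xi$, $\pi_b\xi$, and $\gamma$ are old planes, so they are the planes of a point of $Y^+$, and this point has $c$-line $\xi$ by (C1).
\end{proof}

We can now iterate this construction.

\begin{theorem} \label{girththeorem}
	If $T$ has girth at least $8$, then $L(T)$ embeds into $\Fact X$ for every infinite set $X$ with $|X| \geq |L(T)|$.
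\end{theorem}

\begin{proof}
	Let $Y_0$ be the configuration with no points, no lines, and $|X|$ planes for each atom. Let $Y_{n+1} = Y_n^+$, and let $P$ be the set of points of the union of the $Y_n$. Then $|P|=|X|$, so it suffices to embed $L(T)$ into $\Fact P$.

	For each block $\{a,b,c\}$, the map $(\pi_a,\pi_b,\pi_c) \colon P \to \Pi_a \times \Pi_b \times \Pi_c$ is injective by (C1), and it is surjective because every gap is filled at the next stage. Also by (C1), the map $(\pi_b,\pi_c)$ has the same kernel as $\lambda_a$. Therefore $f(a) = [\pi_a \mid \pi_b,\pi_c]$ does not depend on the choice of a block containing $a$, and by Lemma \ref{greechiemaps} it defines a morphism $f \colon L(T) \to \Fact P$.

	Let $a$ and $x$ be atoms that are not orthogonal. Choose a block $B$ containing $a$ and two gaps of $Y_0$ on $B$ that differ only in their $a$-planes. No atom is supported in $Y_0$, so these gaps give distinct points $w_1$ and $w_2$ of $Y_1$, whose trees consist of $B$ and its atoms. These points have the same $a$-line, and we claim that $\pi_xw_1 \neq \pi_xw_2$. If $x=a$, this is how they were chosen. Otherwise $x \notin B$. If $x$ is orthogonal to an atom $k$ of $B$, then $k \neq a$, and the two planes are owned by the distinct lines $\lambda_kw_1$ and $\lambda_kw_2$. In the remaining case they are owned by $w_1$ and $w_2$.

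	If $f(a)$ and $f(x)$ were orthogonal, then the kernel of $\lambda_a$ would be contained in the kernel of $\pi_x$, contrary to the claim. Hence $f$ is an embedding by Lemma \ref{greechiemaps}.
\end{proof}

These embeddings cannot in general be obtained from Example \ref{ringexample}, as we can see by a double counting argument in the style of \cite{Greechie}.

\begin{corollary}
	There is a finite orthomodular lattice that embeds into $\Fact X$ for a countable set $X$, but does not embed into $\Idem R$ for any ring $R$.
\end{corollary}

\begin{proof}
	The Tutte--Coxeter graph is trivalent and bipartite, with $15$ vertices of each color and girth $8$. Cut one of its edges into legs $c$ and $c^*$. Theorem \ref{girththeorem} applies to the resulting lattice. If $f$ is a morphism to $\Idem R$, then adding up the partitions of unity at the vertices of either color gives $15$. The two sums have the same terms, except that one contains $f(c)$ and the other contains $f(c^*)$. Hence $f(c)=f(c^*)$.
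\end{proof}

\section{Recognizing the lattices that embed} \label{recognitionsection}

Equation \eqref{fragmentrelation} says that a copy of the fragment imposes a relation among three partial swaps without making the corresponding atoms orthogonal. In this section, we use this observation to encode group presentations in finite lattices.

\subsection{Matchings of the fragment}

By a \emph{matching} of $F$ we mean a set of edges, possibly including legs, that meets each vertex of $F$ exactly once. Its \emph{type} is the set of legs that it contains, which has odd cardinality because $F$ has $19$ vertices. Most of the next lemma is a special case of a known property of fullerene graphs \cite{ZZ}, but it is quick to check directly.

\begin{lemma} \label{matchings}
	The matchings of $F$ have the following properties.
	\begin{enumerate}
		\item \label{match1} Two edges that are equal, or that have no common vertex in $F$, lie in a common matching.
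		\item \label{match2} Each of the four odd sets of legs is the type of a matching.
		\item \label{match3} If $\ell$ is a leg and $e \neq \ell$ is an edge, then some matching contains $e$ but not $\ell$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	We can describe $D$ as the graph with vertices $i$ and $\ov{i}$ for $i \in \Z/10$, and with edges $\{i,i+1\}$, $\{i,\ov{i}\}$, and $\{\ov{i},\ov{i+2}\}$. The edges $\{i,\ov{i}\}$ form a perfect matching. For each $1 \leq i \leq 6$, we get another by replacing its four edges at $i, \ldots, i+3$ with
	\[ \{i,i+1\}, \quad \{i+2,i+3\}, \quad \{\ov{i},\ov{i+2}\}, \quad \{\ov{i+1},\ov{i+3}\}. \]
	These seven perfect matchings contain $\{0,\ov{0}\}$, and between them they contain every edge disjoint from it except $\{\ov{9},\ov{1}\}$. That edge belongs to the perfect matching
	\[ \{0,\ov{0}\},\ \{1,2\},\ \{3,\ov{3}\},\ \{4,5\},\ \{6,7\},\ \{8,9\},\ \{\ov{9},\ov{1}\},\ \{\ov{2},\ov{4}\},\ \{\ov{5},\ov{7}\},\ \{\ov{6},\ov{8}\}. \]
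	Since $D$ is edge-transitive, any two equal or disjoint edges of $D$ lie in a perfect matching.

	Let $F$ be obtained by deleting the vertex $0$. A perfect matching of $D$ is a matching of $F$ with exactly one leg. In addition, the three legs together with $\{\ov{9},\ov{1}\}$ and the edges $\{i,\ov{i}\}$ for $2 \leq i \leq 8$ form a matching of $F$. We have now proved \eqref{match1} and \eqref{match2}.

	For \eqref{match3}, let $e_1$ and $e_2$ be the other two edges at the endpoint of $\ell$. Since $F$ has no triangles, $e$ is equal to or disjoint from one of them. By \eqref{match1} it lies in a matching with that edge, and this matching omits $\ell$.
\end{proof}

\subsection{From diagrams to lattices}

Let $T$ be a finite diagram, now with no restriction on its girth.

\begin{definition}
	A \emph{Klein labeling} of $T$ in a group $G$ is an injective map $x \mapsto g_x$ from the atoms of $T$ to the elements of order $2$ in $G$, such that $g_xg_yg_z=1$ for every block $\{x,y,z\}$.
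\end{definition}

For each block $t$, the three labels then commute, and with the identity they form a Klein four-group $H_t$.

\begin{definition}
	For each block $t$ of $T$, take a copy $F_t$ of the fragment and identify its three legs with the three atoms of $t$. The diagram $\widehat{T}$ has as its atoms the edges of all the $F_t$, subject to these identifications, and as its blocks the triples of edges at their vertices.
\end{definition}

\begin{lemma}
	The diagram $\widehat{T}$ has girth at least $5$.
\end{lemma}

\begin{proof}
	Blocks from different fragments can share only a leg, and each block contains at most one leg, so $\widehat{T}$ is indeed a diagram. A loop within a single $F_t$ is a cycle of $D$. Any other loop passes through at least two fragments, each time entering and leaving by different legs. Together with the deleted vertex, each such passage forms a cycle of $D$, so it uses at least four blocks.
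\end{proof}

\begin{theorem} \label{kleintheorem}
	The following are equivalent for a finite diagram $T$:
	\begin{enumerate}
		\item \label{klein1} $L(\widehat{T})$ has an injective morphism to $\Fact X$ for some set $X$;
		\item \label{klein2} $T$ has a Klein labeling in some group $G$; and
		\item \label{klein3} $L(\widehat{T})$ embeds into $\Fact X$ for some finite or countable set $X$.
	\end{enumerate}
	These conditions are also equivalent if $X$ and $G$ are required to be finite.
\end{theorem}

\begin{proof}
	Clearly \eqref{klein3} implies \eqref{klein1}. Given an injective morphism $f$ as in \eqref{klein1}, define $g_x = J\sigma_{f(x)}$ in the symmetric group of $X \times X$. By Lemma \ref{swaplemma} these elements are distinct and square to the identity, and they are nontrivial since $f(x) \neq 1$. For each block $\{x,y,z\}$ of $T$, equation \eqref{fragmentrelation} gives $g_xg_yg_z = J^4 = \id$. Thus \eqref{klein2} holds.

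	Now assume \eqref{klein2}. We may suppose that $G$ is generated by the labels, and so is finite or countable. For a block $t$ of $T$ and an odd subset $\tau \subseteq t$, let $\chi_{t,\tau} \colon H_t \to \{\pm 1\}$ be the character with $\chi_{t,\tau}(g_x) = 1$ precisely when $x \in \tau$. These are all four characters of $H_t$, so the elements
	\[ E_{t,\tau} = \tfrac{1}{4} \sum_{h \in H_t} \chi_{t,\tau}(h)\, h \]
	of the group algebra $\F_3[G]$ are, for fixed $t$, nonzero orthogonal idempotents with sum $1$.

	Let $S$ be the finite set of functions $s$ that assign to each pair $(t,\tau)$ a matching $s(t,\tau)$ of $F_t$ of type $\tau$. By Lemma \ref{matchings}\eqref{match2}, any choice of such matchings for some of the pairs extends to an element of $S$. For $s \in S$ and an edge $e$ of $F_t$, define
	\[ \varphi_s(e) = \sum_{\tau \,:\, e \in s(t,\tau)} E_{t,\tau}. \]
	If $e$ is the leg $x$, then this sum is $(1+g_x)/2$, independently of $t$, so $\varphi_s$ is well defined on the atoms of $\widehat{T}$. Each matching contains exactly one edge at each vertex, so $\varphi_s$ takes blocks to partitions of unity. The $\varphi_s$ therefore define a morphism $L(\widehat{T}) \to \Idem R$, where $R = \F_3[G]^S$. This ring is finite or countable, and it is finite if $G$ is. By Example \ref{ringexample} and Lemma \ref{greechiemaps}, it remains to show that if $e_1$ and $e_2$ are non-orthogonal atoms, then $\varphi_s(e_1)\varphi_s(e_2) \neq 0$ for some $s$.

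	If $e_1$ and $e_2$ are edges of the same $F_t$, then by Lemma \ref{matchings}\eqref{match1} they lie in a common matching, say of type $\tau$. Choosing $s(t,\tau)$ to be this matching, we get $E_{t,\tau}\varphi_s(e_1)\varphi_s(e_2) = E_{t,\tau} \neq 0$.

	Otherwise, let $e_i$ be an edge of $F_{t_i}$, where $t_1 \neq t_2$. The intersection $t_1 \cap t_2$ has at most one atom, and such an atom is neither $e_1$ nor $e_2$, as it belongs to both fragments. By Lemma \ref{matchings}, we can choose a matching of $F_{t_i}$ that contains $e_i$ and whose type $\tau_i$ is disjoint from $t_1 \cap t_2$. Let $s(t_i,\tau_i)$ be these matchings, so that
	\[ E_{t_1,\tau_1}\,\varphi_s(e_1)\,\varphi_s(e_2)\,E_{t_2,\tau_2} = E_{t_1,\tau_1}E_{t_2,\tau_2}. \]
	Since the labeling is injective, $H_{t_1} \cap H_{t_2}$ consists of the identity and the label of the common atom, if there is one. The two characters agree on this subgroup. Hence the coefficient of the identity on the right-hand side is $|H_{t_1} \cap H_{t_2}|/16$, which is nonzero in $\F_3$.
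\end{proof}

\subsection{Undecidability}

The \emph{solution group} $\Gamma$ of a finite linear system $Ax=b$ over $\F_2$ is generated by the variables $x_j$ and one further element $\kappa$. The relations say that all generators square to $1$, that $\kappa$ is central, that variables occurring in a common equation commute, and that the product of the variables occurring in the $i$th equation is $\kappa^{b_i}$.

\begin{theorem}[Slofstra] \label{slofstra}
	Given a finite linear system over $\F_2$, no algorithm decides whether $\kappa \neq 1$ in its solution group, and no algorithm decides whether $\kappa$ has nontrivial image in some finite quotient of its solution group.
\end{theorem}

These statements are \cite[Corollary 3.3]{Slofstra20} and \cite[Corollary 1.4]{Slofstra19}, translated from games to groups by \cite[Theorem 2.3]{Slofstra20}. The second is phrased there in terms of finite-dimensional representations, which is equivalent because finitely generated linear groups are residually finite.

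To pass from the word problem to an embedding problem, we use the method of Evans \cite{Evans}.

\begin{theorem} \label{undecidable}
	No algorithm decides whether a finite Greechie lattice embeds into $\Fact X$ for some set $X$, and no algorithm decides whether it embeds into $\Fact X$ for some finite set $X$.
\end{theorem}

\begin{proof}
	We can compute $L(\widehat{T})$ from $T$. By Theorem \ref{kleintheorem}, it is therefore enough to show that an algorithm for the existence of Klein labelings, or of Klein labelings in finite groups, would contradict Theorem \ref{slofstra}.

	A solution group $\Gamma$ is obtained from a free product of finite elementary abelian $2$-groups by identifying generators. Namely, we take one group for each equation, generated by its variables and $\kappa$, and one group generated by $x_j$ and $\kappa$ for each $j$. Using the multiplication tables of these groups, we can compute a presentation of $\Gamma$ with a finite generating set $V$ that contains $\kappa$ and a distinguished element $o$, and whose relations are $o=1$, the relations $x^2=1$ for $x \in V$, and finitely many relations $xyz=1$. Here an identification $x=y$ is written as $xyo=1$.

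	Call an equivalence relation $\sim$ on $V$ \emph{admissible} if it has the following properties.
	\begin{itemize}
		\item The generator $\kappa$ is not equivalent to $o$.
		\item In each relation $xyz=1$, either one of the three generators is equivalent to $o$ and the other two are equivalent to each other, or they lie in three distinct classes other than that of $o$.
		\item The triples of classes arising from relations of the latter kind are the blocks of a diagram $T_\sim$, which we here allow to be empty.
	\end{itemize}
	There are finitely many admissible relations, and we can list them.

	If $\rho \colon \Gamma \to G$ is a homomorphism with $\rho(\kappa) \neq 1$, then the relation $\rho(x)=\rho(y)$ on $V$ is admissible, since any two of the elements in a relation $xyz=1$ determine the third. Moreover, $\rho$ gives a Klein labeling of the corresponding diagram in $G$. Conversely, suppose that $\sim$ is admissible and that $T_\sim$ is empty or has a Klein labeling. We send the class of $o$ to $1$, each atom of $T_\sim$ to its label, and each remaining class to the generator of an additional direct factor $\Z/2$. This assignment satisfies the relations, so it defines a homomorphism that does not kill $\kappa$, and its target is finite if the labeling is in a finite group.

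	Thus $\kappa$ survives in some group, or in some finite group, if and only if one of the finitely many diagrams $T_\sim$ is empty or has a Klein labeling in such a group.
\end{proof}

Theorems \ref{girththeorem} and \ref{undecidable} together give Theorem \ref{maintwo}. We end with a version for lattices of an example of Harding, who found a finite orthomodular poset that can be represented on a countable set but on no finite set \cite{Harding01}. Our lattice can be represented by idempotents as well, by the proof of Theorem \ref{kleintheorem}.

\begin{corollary}
	There is a finite diagram $T$ such that the orthomodular lattice $L(\widehat{T})$ embeds into $\Fact X$ for a countable set $X$, but not for any finite set $X$.
\end{corollary}

\begin{proof}
	The finite diagrams with a Klein labeling in a finite group can be recursively enumerated. So can those with no Klein labeling at all, since they are the ones for which the relations $g_x^2=1$ and $g_xg_yg_z=1$ force a label to be trivial or two labels to be equal. If every finite diagram were in one of these two classes, then the existence of a Klein labeling would be decidable, contrary to the proof of Theorem \ref{undecidable}. Theorem \ref{kleintheorem} applies to a diagram that is in neither.
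\end{proof}

\begin{thebibliography}{Har07}

\bibitem[Ark12]{Arkhipov}
Alex Arkhipov.
\newblock Extending and characterizing quantum magic games.
\newblock arXiv:1209.3819, 2012.

\bibitem[BvN36]{BvN}
Garrett Birkhoff and John von Neumann.
\newblock The logic of quantum mechanics.
\newblock {\em Ann. of Math.}, 37:823--843, 1936.

\bibitem[Eva53]{Evans}
Trevor Evans.
\newblock Embeddability and the word problem.
\newblock {\em J. London Math. Soc.}, 28:76--80, 1953.

\bibitem[Fri21]{Fritz}
Tobias Fritz.
\newblock Quantum logic is undecidable.
\newblock {\em Arch. Math. Logic}, 60:329--341, 2021.

\bibitem[Gre71]{Greechie}
Richard~J. Greechie.
\newblock Orthomodular lattices admitting no states.
\newblock {\em J. Combin. Theory Ser. A}, 10:119--132, 1971.

\bibitem[Hal43]{Hall}
Marshall Hall.
\newblock Projective planes.
\newblock {\em Trans. Amer. Math. Soc.}, 54:229--277, 1943.

\bibitem[Har96]{Harding96}
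John Harding.
\newblock Decompositions in quantum logic.
\newblock {\em Trans. Amer. Math. Soc.}, 348(5):1839--1862, 1996.

\bibitem[Har98]{Harding98}
John Harding.
\newblock Regularity in quantum logic.
\newblock {\em Internat. J. Theoret. Phys.}, 37(4), 1998.

\bibitem[Har01]{Harding01}
John Harding.
\newblock States on orthomodular posets of decompositions.
\newblock {\em Internat. J. Theoret. Phys.}, 40(6), 2001.

\bibitem[Har07]{Harding07}
John Harding.
\newblock The source of the orthomodular law.
\newblock In {\em Handbook of Quantum Logic and Quantum Structures}. Elsevier, 2007.

\bibitem[HW21]{HW}
John Harding and Zhenghan Wang.
\newblock Logical aspects of quantum structures.
\newblock arXiv:2108.09819, 2021.

\bibitem[HY13]{HY}
John Harding and Taewon Yang.
\newblock Sections in orthomodular structures of decompositions.
\newblock arXiv:1311.2822, 2013.

\bibitem[Kal83]{Kalmbach}
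Gudrun Kalmbach.
\newblock {\em Orthomodular Lattices}.
\newblock Academic Press, 1983.

\bibitem[Slo19]{Slofstra19}
William Slofstra.
\newblock The set of quantum correlations is not closed.
\newblock {\em Forum Math. Pi}, 7:e1, 2019. arXiv:1703.08618.

\bibitem[Slo20]{Slofstra20}
William Slofstra.
\newblock Tsirelson's problem and an embedding theorem for groups arising from non-local games.
\newblock {\em J. Amer. Math. Soc.}, 33:1--56, 2020. arXiv:1606.03140.

\bibitem[ZZ01]{ZZ}
Heping Zhang and Fuji Zhang.
\newblock New lower bound on the number of perfect matchings in fullerene graphs.
\newblock {\em J. Math. Chem.}, 30:343--347, 2001.

\end{thebibliography}

\end{document}
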